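\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathbb E}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\pd}{\partial}
\newcommand{\fp}{\mathfrak p}
\newcommand{\T}{\mathsf T}
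\newcommand{\ve}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\DV}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{The global well-posedness and the optimal weighted estimates for the Q-tensor model in the half-space under a critical smallness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the Beris--Edwards Q-tensor model in $\R^N_+$, $N\ge2$, with the no-slip and Neumann boundary conditions. Barbera, Murata, and Shibata constructed global solutions in a weighted maximal $L_p$-$L_q$ regularity class, for restricted exponents and for data that are small in three spaces. We obtain such solutions for all exponents and for data of any size in those spaces, provided that the data are small in $\BMO^{-1}\times L_\infty$. We also determine exactly which powers of time are admissible as weights. The basis is a global well-posedness theorem in $\BMO^{-1}\times(\BMO\cap L_\infty)$, which requires no spatial decay and covers the nematic phase as well as the isotropic one. Its smallness condition is necessary and sufficient for the scale-invariant bounds of the solution. The boundary is handled by an energy estimate with an integrable weight, outside the Muckenhoupt class.
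\end{abstract}

\section{Introduction}
The Landau--de Gennes theory describes a nematic liquid crystal by a field $Q$ with values in the space $\bS_0$ of symmetric traceless $N\times N$ matrices. In the model of Beris and Edwards \cite{BE}, this field is carried by an incompressible fluid with velocity $u$ and pressure $\fp$. We study the model in $\Omega=\R^N_+$, $N\ge2$:
\begin{equation}\label{BE}
\left\{\begin{aligned}
&\pd_tu+(u\cdot\nabla)u+\nabla\fp=\Delta u+\DV(\tau+\sigma),\quad\dv u=0&&\text{in }\Omega\times\R_+,\\
&\pd_tQ+(u\cdot\nabla)Q-S(\nabla u,Q)=H&&\text{in }\Omega\times\R_+,\\
&u=0,\quad\pd_NQ=0&&\text{on }\pd\Omega\times\R_+,\\
&(u,Q)|_{t=0}=(u_0,Q_0)&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $(\nabla u)_{ij}=\pd_ju_i$ and $(\DV F)_i=\sum_j\pd_jF_{ij}$. If $\mathbf D$ and $\mathbf W$ are the symmetric and antisymmetric parts of $\nabla u$, and $\widetilde Q=Q+I/N$, then
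\begin{align*}
&H=\Delta Q-f(Q),\qquad f(Q)=aQ-b\big(Q^2-\tr(Q^2)I/N\big)+c\tr(Q^2)Q,\\
&S(\nabla u,Q)=(\xi\mathbf D+\mathbf W)\widetilde Q+\widetilde Q(\xi\mathbf D-\mathbf W)-2\xi\widetilde Q\tr(Q\nabla u),\\
&\tau=2\xi\tr(HQ)\widetilde Q-\xi(H\widetilde Q+\widetilde QH)-\nabla Q\odot\nabla Q,\qquad\sigma=QH-HQ,
\end{align*}
where $(\nabla Q\odot\nabla Q)_{ij}=\tr(\pd_iQ\pd_jQ)$, $a,\xi\in\R$, and $b,c>0$. The map $f$ is the gradient in $\bS_0$ of the bulk energy $\frac a2\tr Q^2-\frac b3\tr Q^3+\frac c4(\tr Q^2)^2$.

Weak solutions were constructed by Paicu and Zarnescu \cite{PZ} in the whole space and by Abels, Dolzmann, and Liu \cite{ADL} in bounded domains. Small global strong solutions are due to Schonbek and Shibata \cite{SS} and Murata and Shibata \cite{MS} in the whole space, and to Hieber, Hussein, and Wrona \cite{HHW} in bounded domains. The theory for critical rough data goes back to the theorem of Koch and Tataru \cite{KT} on the Navier--Stokes equations in $\BMO^{-1}(\R^N)$; see also \cite{ADT,AF}. Wang \cite{W} extended it to the simplified Ericksen--Leslie system, which is semilinear. Yang \cite{Y} proved local well-posedness for a three-dimensional active Q-tensor system with small data in $\BMO^{-1}\times L_\infty$. For the Navier--Stokes equations in the half-space, we refer to \cite{CJ} for critical Besov data and to \cite{MMP} for data without decay.

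For \eqref{BE} in the half-space, the linear $L_q$ theory is due to Barbera and Murata \cite{BM,BM2}. Barbera, Murata, and Shibata \cite[Theorem 2.1]{BMS} then proved the following. Let $a>0$, $\xi\ne0$, and
\begin{equation}\label{old}
0<\theta<\frac12,\qquad q_0=\frac N{1+2\theta},\quad q_1=\frac N{1+\theta},\quad q_2=\frac N\theta,\qquad p>\frac2\theta.
\end{equation}
If the data are small in $L_{q_0}\times\dot H^1_{q_0}$ and in the trace spaces $\CD_{q_1,p}$ and $\CD_{q_2,p}$, then there is a global solution with $(1+t)(\pd_t,\nabla^2)(u,\nabla Q)\in L_p(\R_+,L_{q_i})$ for $i=1,2$. More recently, Barbera, Georgiev, Murata, and Shibata \cite{BGMS} obtained global solutions for $N=3$, $a>0$, and data that are small in $(H^1_2\cap L_q)\times(H^2_2\cap H^1_q)$ with $1<q<6/5$. Both results need smallness in a norm above the critical scaling and in another norm below it.

In this paper, both requirements are replaced by one critical condition. Theorem \ref{thm:global} gives the global well-posedness when $u_0$ is small in $\BMO^{-1}$ and the bounded field $Q_0$ has small mean oscillation and is close on average to a stable phase. It also shows that this condition is necessary for the bounds obtained. Theorem \ref{thm:weight} recovers the weighted estimates of \cite{BMS} without smallness of the norms used there, extends them to all exponents, and gives the exact range of the weights.

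We now describe the method. Let $\CS(Q)A\in\bS_0$ be the traceless part of $S(A,Q)$; it equals $S(A,Q)$ if $\tr A=0$. The transpose of $\CS(Q)$ is $\CS(Q)^\T H=\xi(H\widetilde Q+\widetilde QH)-2\xi\tr(HQ)Q-\sigma$. After a change of the pressure, the equations therefore read
\begin{equation}\label{BE2}
\begin{aligned}
&\pd_tu+\nabla\fp=\DV\Sigma,\qquad\Sigma=\nabla u-\CS(Q)^\T H-u\otimes u-\nabla Q\odot\nabla Q,\\
&\pd_tQ=H+\CS(Q)\nabla u-(u\cdot\nabla)Q.
\end{aligned}
\end{equation}
This is the structure behind the energy law (cf.\ \cite{PZ,HHW}). For frozen coefficients we prove an energy estimate with the weight $(1+|x-x_0|)^{-N-1/2}$. The weight is integrable, so bounded functions have finite norm. The Helmholtz projection is unbounded for this weight, but its composition with $\DV$ is bounded, and the no-slip condition of the test function can be restored by a thin boundary layer. The estimate is uniform in the zeroth-order coefficient, so it can be applied at every point and every scale. This gives maximal regularity in spaces of Koch--Tataru type. To propagate $L_q$ norms, we then prove an interpolation inequality in which the small factor is a critical norm.

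Section \ref{sec:main} contains the main theorems and some preliminary facts. Section \ref{sec:res} treats the resolvent problem, and Section \ref{sec:mr} the linear evolution problem. Theorem \ref{thm:global} is proved in Section \ref{sec:global}, and Theorem \ref{thm:weight} in Section \ref{sec:weight}.

\section{Main Theorems}\label{sec:main}
\subsection{Notation}
Function spaces are taken over $\Omega$ unless another set is indicated, and $H^k_q$ is the Sobolev space. The pairing $(g,h)=\int_\Omega g\cdot h$ is bilinear. We write $x=(x',x_N)$ and $\Omega_\ell(x)=\{y\in\Omega\mid|y-x|<\ell\}$ for $x\in\overline\Omega$. Cubes $K$ are contained in $\Omega$ and have sides parallel to the axes. The symbol $\pd^\alpha$ always denotes a derivative in the $N$ variables $(t,x')$, and $g_\ell(x,t)=g(\ell x,\ell^2t)$.

Let $C^\infty_{c,\sigma}$ be the space of solenoidal fields in $C_c^\infty(\Omega)^N$, $J_q$ its closure in $L_q$, and $\PP$ the Helmholtz projection. The Neumann heat semigroup is $e^{t\Delta}$. We fix $\eta\in C_c^\infty(\{|y'|<1<y_N<2\})$ with $\int\eta=1$ and $\int y\eta=0$.

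Let $\gamma=N+1/2$. For $x_0\in\overline\Omega$, set
\[
\rho(x)=(1+|x-x_0|^2)^{1/2},\qquad w=\rho^{-\gamma},\qquad\|g\|_\pm=\|\rho^{\pm\gamma/2}g\|_{L_2}.
\]
The corresponding Sobolev spaces are $H^k_\pm$, $k\ge0$. As sets, they do not depend on $x_0$, and \emph{no constant below depends on $x_0$}. Note that $H^0_+\subset L_1\cap L_2$ and $L_\infty\subset H^0_-$. Let $H^{-1}_-$ be the dual of $H^1_+$. For $u\in H^0_-$ and $z\in H^1_-$, we define $\pd_ju,\Delta z\in H^{-1}_-$ by
\[
\langle\pd_ju,\psi\rangle=-(u,\pd_j\psi),\qquad\langle\Delta z,\psi\rangle=-(\nabla z,\nabla\psi).
\]
These are the usual derivatives for regular functions with $u=0$ and $\pd_Nz=0$ on $\pd\Omega$.

\subsection{The critical spaces}
Let $[g]$ be the supremum of the mean oscillation of $g$ over all cubes $K$; it is the seminorm of $\BMO$. The space $\BMO^{-1}$ consists of the functionals on $C^\infty_{c,\sigma}$ of the form
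\[
\langle u_0,v\rangle=-(F_0,\nabla v),\qquad F_0\in\BMO,
\]
with the norm $\inf[F_0]$. In other words, $u_0=\DV F_0$ modulo gradients. The space contains the restrictions of all fields in $\BMO^{-1}(\R^N)$, and hence $J_N$ embeds in it.

For functions on $\Omega\times\R_+$, $j\ge0$, and $k=1,2$, we set
\begin{align*}
\|g\|_{A_j}&=\sup_{\ell>0,\ |K|=1}\ \ell^j\sum_{|\alpha|\le N+1}\|\pd^\alpha g_\ell\|_{L_2((1,2),H^1_2(K))},\\
\|g\|_{\CC_k}&=\|t^{1/k}g\|_{L_\infty(\Omega\times\R_+)}+\sup_{x,\ell}\Big(\ell^{-N}\int_0^{\ell^2}\!\!\int_{\Omega_\ell(x)}|g|^k\Big)^{1/k}.
\end{align*}
The norms $\CC_k$ are those of \cite{KT}. We use the Banach spaces $X_0$, $X_1$, $X_2$ with the norms
\begin{gather*}
\|g\|_{X_1}=\|g\|_{A_1}+\|g\|_{\CC_2},\qquad\|g\|_{X_0}=\|g\|_{A_0}+\|\nabla g\|_{X_1},\\
\|\Phi\|_{X_2}=\|\Phi\|_{A_2}+\inf\Big(\|\Phi_0\|_{\CC_1}+\sum_{j=1}^N\|\Phi_j\|_{\CC_2}\Big).
\end{gather*}
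The infimum is taken over all decompositions $\Phi=\Phi_0+\sum_j\pd_j\Phi_j$ that hold in $H^{-1}_-$ for almost every $t$. The map $g\mapsto\ell^jg_\ell$ is an isometry of $A_j$ and of $X_j$.

\subsection{Main Theorems}
A \emph{stable phase} is a compact submanifold $\CN\subset\bS_0$ such that, for $P\in\CN$, we have $f(P)=0$, $f'(P)\ge0$, and $\ker f'(P)=T_P\CN$. There are two basic examples.
\begin{itemize}
\item The isotropic phase $\CN=\{0\}$, if $a>0$.
\item The nematic phase $\CN=\{s_+(n\otimes n-I/N)\mid|n|=1\}$, if $4N(N-1)ac<(N-2)^2b^2$. Here $s_+$ is the larger root of $(N-1)cs^2-(N-2)bs+Na=0$.
\end{itemize}
In the second case, $f'(P)$ vanishes on $T_P\CN$ and equals $bs_+$ on $\{X\in\bS_0\mid Xn=0\}$. It is positive on $\R P$ because the root $s_+>0$ is simple.

Given a stable phase $\CN$, we measure the data and the solution by
\begin{align*}
\CI(u_0,Q_0)&=\|u_0\|_{\BMO^{-1}}+[Q_0]+\sup_{|K|=1}\int_K\dist(Q_0,\CN)\,dx,\\
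E(u,Q)&=\|(u,\nabla Q)\|_{X_1}+\|(\nabla u,\nabla^2Q,\pd_tQ,f(Q))\|_{A_2}+\sup_{x\in\Omega,\ t\ge1}\dist(Q,\CN).
\end{align*}
Since solutions need not decay, flows driven by a pressure gradient at infinity have to be excluded. We do this by using the class of test functions
\[
\CT=\{\phi\in(H^0_+)^N\mid\nabla\PP\phi\in H^1_+,\ \PP\phi=0\text{ on }\pd\Omega\}.
\]

\begin{dfn}
A pair $(u,Q)$ with $Q$ bounded and $E(u,Q)<\infty$ is a \emph{solution} of \eqref{BE} if the boundary conditions and the equation for $Q$ hold pointwise, $Q(t)\to Q_0$ in $H^0_-$ as $t\to0$, and
\begin{equation}\label{weak}
(u(t),\phi)=\langle u_0,\PP\phi\rangle-\int_0^t(\Sigma,\nabla\PP\phi)\,dt'\qquad(\phi\in\CT,\ t>0).
\end{equation}
\end{dfn}

The right-hand side is well defined by Lemmas \ref{lem:prod}, \ref{lem:pot}, and \ref{lem:P} below. The class $\CT$ contains $C^\infty_{c,\sigma}$ and $\nabla C_c^\infty(\overline\Omega)$. Hence $\dv u=0$, and the first equation of \eqref{BE} holds almost everywhere for some $\fp$, with every term in $L_{2,\rm loc}(\overline\Omega\times\R_+)$.

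\begin{thm}\label{thm:global}
Let $N\ge2$, $\xi\in\R$, and $M>0$, and let $\CN$ be a stable phase. There are positive constants $\ve_0$, $\sigma_0$, and $C$, with $C\ve_0\le\sigma_0$, for which the following assertions hold.
\begin{enumerate}
\item If $\|Q_0\|_{L_\infty}\le M$ and $\CI=\CI(u_0,Q_0)\le\ve_0$, then \eqref{BE} has exactly one solution with $|Q|\le M+1$ and $E(u,Q)\le\sigma_0$. It satisfies $E(u,Q)\le C\CI$ and
\[
t^{1/2}|(u,\nabla Q)|+t|(\nabla u,\nabla^2Q)|+t\dist(Q,\CN)\le C\CI\qquad\text{in }\Omega\times\R_+.
\]
The solution map is Lipschitz continuous from $\BMO^{-1}\times L_\infty$ to $X_1\times X_0$.
\item Conversely, let $(u,Q)$ satisfy the equations and the boundary conditions of \eqref{BE} for $t>0$, with $|Q|\le M+1$ and $E(u,Q)\le\sigma_0$. As $t\to0$, $u(t)$ converges on $C^\infty_{c,\sigma}$ to some $u_0\in\BMO^{-1}$, and $Q(t)$ converges in $H^0_-$ to some $Q_0$. Moreover, $\CI(u_0,Q_0)\le CE(u,Q)$.
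\end{enumerate}
\end{thm}

For the second theorem, let $a>0$, $\CN=\{0\}$, and $\beta=2\xi/N$. For $U=(u,Q)$, we write
\[
V=(u,\nabla Q),\qquad\|U\|_q=\|V\|_{L_q},\qquad\mathsf DU=(\pd_tV,\nabla^2V,\nabla Q).
\]
Let $\CX_q=J_q\times\dot H^1_q(\Omega;\bS_0)$ with the norm $\|\cdot\|_q$, where $\dot H^1_q$ is taken modulo constants. Define
\[
\CA_qU=\big(\PP(\Delta u-\beta\DV(\Delta Q-aQ)),\ \beta\mathbf D+\Delta Q-aQ\big)
\]
on $\CD(\CA_q)=\{U\in\CX_q\mid V\in H^2_q,\ u=0\text{ and }\pd_NQ=0\text{ on }\pd\Omega\}$, and let $\CD_{q,p}=(\CX_q,\CD(\CA_q))_{1-1/p,p}$.

\begin{thm}\label{thm:weight}
Let $N\ge2$, $\xi\in\R$, $a>0$, $1<p<\infty$, and $1<q<r<\infty$. Set
\[
d_s=\frac N2\Big(\frac1q-\frac1s\Big),\qquad\kappa_*=1-\frac1p+d_r.
\]
There is $\ve>0$ such that, if
\begin{equation}\label{small}
\|u_0\|_{\BMO^{-1}}+\|Q_0\|_{L_\infty}\le\ve,
\end{equation}
then the solution $U$ of Theorem \ref{thm:global} with data $U_0=(u_0,Q_0)$ has the following properties.
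\begin{enumerate}
\item If $U_0\in\CX_q$, then $\|U(t)\|_s\le Ct^{-d_s}\|U_0\|_q$ for $t>0$ and $q\le s\le\infty$.
\item If $U_0\in\CD_{r,p}$, then $\sup_t\|U(t)\|_r+\|(\mathsf DU,\nabla\fp)\|_{L_p(\R_+,L_r)}\le C\|U_0\|_{\CD_{r,p}}$.
\item Let $\kappa<\kappa_*$, or let $\kappa=\kappa_*$ and $p\ge q$. If $U_0\in\CX_q\cap\CD_{r,p}$, then
\begin{equation}\label{weighted}
\|(1+t)^\kappa(\mathsf DU,\nabla\fp)\|_{L_p(\R_+,L_r)}\le C\big(\|U_0\|_q+\|U_0\|_{\CD_{r,p}}\big).
\end{equation}
\end{enumerate}
The constants $C$ do not depend on $U_0$. For every other $\kappa$, the estimate \eqref{weighted} fails for all choices of $\ve$ and $C$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item The hypothesis of \cite[Theorem 2.1]{BMS} makes $\|u_0\|_{L_N}+\|Q_0\|_{L_\infty}$ small (cf.\ \cite[Lemma 5.1]{BMS}), so it implies \eqref{small}. Under \eqref{old}, the choice $(q,r)=(q_0,q_i)$ gives $d_r\ge\theta/2>1/p$ and $\kappa_*>1$. Thus Theorem \ref{thm:weight} bounds every norm that is estimated there.
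\item Condition \eqref{small} allows arbitrarily large norms in every $\CX_q$. An example is $u_0=(\pd_2\psi,-\pd_1\psi,0,\dots,0)$ and $Q_0=\psi Q_1$, where $Q_1\in\bS_0$, $\psi=\varphi(x)\sin(nx_1)$, $\varphi\in C_c^\infty(\Omega)$ is small, and $n$ is large. In Theorem \ref{thm:global}, $Q_0$ need not be uniformly close to any constant.
\item The proof of Theorem \ref{thm:global} does not use the $L_q$ theory of \cite{BM,BM2,BMS}; the proof of Theorem \ref{thm:weight} does. We do not treat unbounded $Q_0$ or the degenerate state $Q=0$ for $a=0$. As in \cite{BMS}, uniqueness is proved in a small ball.
\end{enumerate}
\end{remark}

\subsection{Preliminary}
\begin{lem}\label{lem:prod}
\begin{enumerate}
\item Functions in $A_j$ are continuous on $\overline\Omega\times\R_+$ and satisfy $|g|+t|\pd_tg|\le Ct^{-j/2}\|g\|_{A_j}$. Moreover, $\|g\|_{A_0}\le C(\sup|g|+\|\nabla g\|_{A_1}+\|\pd_tg\|_{A_2})$.
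\item The products $A_i\times A_j\to A_{i+j}$ and $X_i\times X_j\to X_{i+j}$ are bounded for $i+j\le2$. Composition with a smooth function is Lipschitz continuous on bounded subsets of $X_0$.
\item If $u=0$ on $\pd\Omega$, then $\|\nabla u\|_{X_2}\le C(\|u\|_{X_1}+\|\nabla u\|_{A_2})$. If $\pd_Nz=0$ on $\pd\Omega$, then $\|\Delta z\|_{X_2}\le C(\|\nabla z\|_{X_1}+\|\Delta z\|_{A_2})$.
\item If $|g-1_{\{t>1\}}\Phi|\le\delta t^{-1/2}(1+t)^{-1}$, then $\|g\|_{X_2}\le\|g\|_{A_2}+\|\Phi\|_{X_2}+C\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $H^{N+1}_2$ of an $N$-dimensional box is a Banach algebra embedded in $C^1$, and smooth functions act on it, with Lipschitz continuity on bounded sets. The local norm in $A_j$ is the norm of $(g,\nabla g)$ in $L_2(dx_N,H^{N+1}_2)$, and it controls $g$ as a continuous $H^{N+1}_2$-valued function of $x_N$. This gives assertion 1 and, by the product and chain rules, assertion 2. For the product $X_0\times X_2$ we also use
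\begin{equation}\label{module}
m\Phi=\Big(m\Phi_0-\sum_j\pd_jm\,\Phi_j\Big)+\sum_j\pd_j(m\Phi_j).
\end{equation}
Assertion 3 is an integration by parts. Assertion 4 holds because $t^{-1/2}(1+t)^{-1}\in\CC_1$.
\end{proof}

Let $\lambda_0\ge1$ be a large constant, which is fixed in Section \ref{sec:res}. Set
\[
\omega(x,t)=e^{-2\lambda_0t}w(x),\qquad\|g\|_{\LL(X)}=\|e^{-\lambda_0t}g\|_{L_2(\R_+,X)}.
\]
Double integrals are taken over $\Omega\times\R_+$.

\begin{lem}\label{lem:bmo}
Let $g\in\BMO$, $\bar g=e^{t\Delta}g$, and $g^\circ=\bar g(x_0,1)$. Then
\begin{gather*}
\|\nabla\bar g\|_{X_1}+\|\Delta\bar g\|_{X_2}+[\bar g(t)]+\|g-g^\circ\|_-\le C[g],\\
|\pd_t^k\nabla^l\bar g|\le Ct^{-k-l/2}[g]\quad(k+l\ge1),\qquad|\bar g-g^\circ|\le C[g]\log(1+\rho)\quad(1/2\le t\le4).
\end{gather*}
Furthermore, for $h\in\CC_1$,
\begin{equation}\label{carleson}
\iint|h|\omega\le C\|h\|_{\CC_1},\qquad\iint|\bar g-g^\circ|^2|h|\omega\le C[g]^2\|h\|_{\CC_1}.
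\end{equation}
\end{lem}
\begin{proof}
After even reflection, the first two lines are classical \cite[Chapter IV]{St}. Let $T_j=\Omega_{2^j}(x_0)\times(0,4^j)$ for $j\ge0$, and let $g_j$ be the mean of $g$ on $\Omega_{2^{j+1}}(x_0)$. Then $|g_j-g^\circ|\le C(1+j)[g]$. Split $g-g_j$ into its parts inside and outside $\Omega_{2^{j+1}}(x_0)$. The heat extension of the outer part is bounded by $C[g]$ on $T_j$. To the inner part we apply the Carleson embedding $\iint|e^{t\Delta}\varphi|^2|h|\le C\|h\|_{\CC_1}\|\varphi\|_{L_2}^2$ \cite[Chapter II]{St} and the John--Nirenberg inequality. We obtain
\[
\int_{T_j}|\bar g-g^\circ|^2|h|\le C(1+j)^22^{jN}[g]^2\|h\|_{\CC_1}.
\]
Also $\int_{T_j}|h|\le2^{jN}\|h\|_{\CC_1}$. Since $\omega\le C2^{-j\gamma}$ outside $T_j$ and $\gamma>N$, summation gives \eqref{carleson}.
\end{proof}

\begin{lem}\label{lem:pot}
Let $\Phi=\Phi_0+\sum_j\pd_j\Phi_j\in X_2$ and $W=\CW\Phi:=\int_0^te^{(t-t')\Delta}\Phi(t')\,dt'$. Then $|W|\le C\|\Phi\|_{X_2}$, $W(t)\to0$ in $H^0_-$ as $t\to0$, and
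\begin{equation}\label{pot}
\|W\|^2_{\LL(H^1_-)}\le C\iint\Big(\|\Phi_0\|_{\CC_1}|\Phi_0|+\sum_j|\Phi_j|^2\Big)\omega.
\end{equation}
For $\psi\in H^1_+$, we have $(W(t),\psi)+\int_0^t(\nabla W,\nabla\psi)=\int_0^t(\Phi,\psi)$, and the last integral converges absolutely. In addition, $\|e^{t\Delta}g\|_{\LL(H^1_-)}\le C\|g\|_-$.
\end{lem}
\begin{proof}
We treat the terms of the decomposition separately. The potential of $|\Phi_0|$ is bounded by $C\|\Phi_0\|_{\CC_1}$. Indeed, for $t'>t/2$ we use the supremum in this norm, and for $t'<t/2$ we use the Gaussian bound and a covering by balls of radius $\sqrt t$. The potential of $\pd_j\Phi_j$ is bounded by $C\|\Phi_j\|_{\CC_2}\int_0^t(t-t')^{-1/2}t'^{-1/2}dt'$.

Now cut off the source for $t<\delta$, and multiply the heat equation by $\omega W$. Since $|\nabla w|\le Cw$, the term containing $\nabla w$ is absorbed for large $\lambda_0$. This gives \eqref{pot}, with $\sup_te^{-2\lambda_0t}\|W(t)\|_-^2$ added on the left. The same computation gives the last assertion. By \eqref{carleson}, the truncated potentials converge in these norms as $\delta\to0$, and the identity passes to the limit. The identity for $|\Phi_0|$ and $|\psi|$ gives the absolute convergence.
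\end{proof}

\begin{lem}\label{lem:P}
The projection $\PP$ is bounded on $L_2(\Omega,\rho^{\gamma-1}dx)$. If $\phi\in\CT$ and $v=\PP\phi$, there are $v_n\in C^\infty_{c,\sigma}$ such that $\nabla v_n\to\nabla v$ in $H^0_+$. If also $v\in L_s$ with $1<s<\infty$, we may require $v_n\to v$ in $L_s$. In particular, $\langle u_0,v\rangle:=-(F_0,\nabla v)$ depends only on $u_0\in\BMO^{-1}$.
\end{lem}
\begin{proof}
Let $Y=\nabla\Delta^{-1}\dv(1_\Omega\phi)$ in $\R^N$, and let $x^*=(x',-x_N)$. By reflection, $|(\phi-\PP\phi)(x)|\le|Y(x)|+|Y(x^*)|$, and $\rho(x)\le\rho(x^*)$ in $\Omega$. Singular integrals are bounded on $L_2(\R^N,|x|^\mu dx)$ for $|\mu|<N$ \cite{St0}. Taking $\mu=0$ and $\mu=\gamma-1$, we get the first claim.

Next, cut off $v$ on the half-annulus $\{n<|x|<2n\}\cap\Omega$, and correct the divergence by the Bogovski\u\i\ operator of this set \cite[Chapter III]{Ga}. The additional terms in the gradient are bounded in $H^0_+$ by $Cn^{\gamma/2-1}\|v\|_{L_2(n<|x|<2n)}$, which tends to zero by the first claim. The correction is bounded in $L_s$ by $C\|v\|_{L_s(n<|x|<2n)}$. It remains to translate upward and mollify.
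\end{proof}

The last result is used only in Section \ref{sec:weight}. For $\xi\ne0$, it is \cite[Corollary 2.6 and Theorem 3.1]{BMS}, which rest on \cite{BM,BM2}. For $\xi=0$, it is the classical theory of the Stokes and heat equations (cf.\ \cite{DHP}).

\begin{thm}\label{thm:known}
Let $a>0$ and $1<p,s<\infty$. The operator $\CA_s$ generates a bounded analytic semigroup on $\CX_s$. For $\lambda$ in a sector of half-angle larger than $\pi/2$, the function $U=(\lambda-\CA_s)^{-1}\mathbf f$ satisfies $\|(\lambda,|\lambda|^{1/2}\nabla,\nabla^2)V\|_{L_s}\le C\|\mathbf f\|_s$. The solution of $\pd_tU-\CA_sU=\mathbf f$, $U(0)=U_0$, satisfies
\[
\|\mathsf DU\|_{L_p(\R_+,L_s)}\le C\big(\|U_0\|_{\CD_{s,p}}+\|\mathbf f\|_{L_p(\R_+,\CX_s)}\big).
\]
\end{thm}

\section{Resolvent estimates}\label{sec:res}
This section deals with constant coefficients. Let $\EE$ be a Euclidean space, $\CS:\R^{N\times N}\to\EE$ a linear map, and $\Lambda\ge0$ a symmetric map of $\EE$. Let $J_-$ be the closure of $J_2$ in $H^0_-$. For $k\in J_-$ and $F,G\in H^{-1}_-$, we look for $(u,z)\in H^0_-\times H^1_-$ such that
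\begin{equation}\label{res}
\left\{\begin{aligned}
&\lambda(u,\phi)+\langle\nabla u-\CS^\T(\Delta z-\Lambda z)+F,\nabla\PP\phi\rangle=(k,\phi)\qquad(\phi\in\CT),\\
&(\lambda+\Lambda-\Delta)z=\CS\nabla u+G\qquad\text{in }H^{-1}_-.
\end{aligned}\right.
\end{equation}

\begin{thm}\label{thm:res}
There are $\lambda_0$ and $C$, depending on the dimensions and on a bound for $|\CS|$ but not on $\Lambda$, with the following properties. If $\re\lambda\ge\lambda_0$, then \eqref{res} has at most one solution, and a solution exists in each of the two cases below.
\begin{enumerate}
\item If $k=0$ and $(F,G)=(\lambda-\Delta)W$ with $W\in H^1_-$, then the solution is holomorphic in $\lambda$, and $\|u\|_-+\|z\|_{H^1_-}\le C\|W\|_{H^1_-}$.
\item If $F,G\in H^1_-$, then $u=0$ and $\pd_Nz=0$ on $\pd\Omega$, and
\[
\|\lambda u\|_-+\|u\|_{H^2_-}+\|(\lambda z,\Lambda z)\|_{H^1_-}+\|z\|_{H^3_-}\le C\big(\|k\|_-+\|(F,G)\|_{H^1_-}\big).
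\]
\end{enumerate}
\end{thm}

We begin with the boundary layer. The inequality $\gamma<N+1$ enters here through Lemma \ref{lem:P}.

\begin{lem}\label{lem:layer}
Let $u\in J_2$, $\nabla h=wu-\PP(wu)$, and $0<\ell\le1$. There is $\zeta\in J_2\cap H^1_2$ such that $\zeta=\nabla h$ on $\pd\Omega$ and
\begin{equation}\label{layer}
\|\nabla^2h\|_+\le C\|u\|_-,\qquad\|\zeta\|_++\ell\|\nabla\zeta\|_+\le C\ell^{1/2}\|u\|_-.
\end{equation}
Furthermore,
\begin{equation}\label{Pdiv}
|(F,\nabla\PP\phi)|\le C\|F\|_{H^1_-}\|\phi\|_+\qquad(F\in H^1_-,\ \phi\in\CT).
\end{equation}
\end{lem}
\begin{proof}
Lemma \ref{lem:P} gives $\int\rho^{\gamma-1}|\nabla h|^2\le C\|u\|_-^2$. Since $u\in J_2$, we have $\Delta h=\nabla w\cdot u$ with the Neumann condition, and $|\nabla w|\le C\rho^{-\gamma-1}$. We apply the interior $H^2_2$ estimate to the even extension of $h$ on balls of radius $\rho(x)/8$ and sum. This yields $\int\rho^{\gamma+1}|\nabla^2h|^2\le C\|u\|_-^2$. Integrating $\pd_N(\rho^\gamma|\nabla h|^2)$ and using these two bounds, we get
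\begin{equation}\label{trace}
\sup_{x_N\ge0}\int_{\R^{N-1}}\rho^\gamma|\nabla h|^2\,dx'\le C\|u\|_-^2.
\end{equation}

Let $\chi\in C_c^\infty([0,1))$ be equal to $1$ near $0$, and set
\[
g(x)=\int\eta(y)(\nabla'h)(x+x_Ny)\,dy,\qquad\psi=x_N\chi(x_N/\ell)g,\qquad\zeta=(\pd_N\psi,-\nabla'\cdot\psi).
\]
Then $\dv\zeta=0$. Up to a constant, $|g|$ is bounded by the average of $|\nabla h|(x+x_Ny)$ over $|y'|<1<y_N<2$. Likewise, $|\nabla g|+x_N|\nabla^2g|$ is bounded by the average of $|\nabla^2h|$, if we put the second derivative on the kernel. The map $x\mapsto x+x_Ny$ has Jacobian between $2$ and $3$. It sends $\{x_N<\ell\}$ into $\{x_N<3\ell\}$ and changes $\rho$ there by a bounded factor. Hence
\[
\|\zeta\|_++\ell\|\nabla\zeta\|_+\le C\|1_{\{x_N<3\ell\}}\nabla h\|_++C\ell\|\nabla^2h\|_+,
\]
and \eqref{layer} follows from \eqref{trace}. The function $x_N\nabla g$ has zero trace, so the trace of $\zeta$ is $(\nabla'h,0)=\nabla h$.

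Finally, let $F\in H^1_2$ and $u=\PP\DV F$. Take $h$ and $\zeta$ associated with $\bar u$ and $\ell=1$. Then
\[
\|u\|_-^2=(\DV F,\PP(w\bar u))=(\DV F,w\bar u-\zeta)+(F,\nabla(\nabla h-\zeta))\le C\|F\|_{H^1_-}\|u\|_-.
\]
Since $(F,\nabla\PP\phi)=-(u,\phi)$, we obtain \eqref{Pdiv} by density.
\end{proof}

Let $R=(\lambda+\Lambda-\Delta)^{-1}$ with the Neumann condition. If $\re\lambda\ge\lambda_0$ and $\lambda_0$ is large, then
\begin{equation}\label{R}
\|(\lambda,\Lambda,|\lambda|^{1/2}\nabla,\nabla^2)\nabla^jRg\|_\pm\le C\|\nabla^jg\|_\pm\quad(j=0,1),\qquad\|Rg\|_{H^1_-}\le C\|g\|_{H^{-1}_-}.
\end{equation}
To see this, diagonalize $\Lambda$, reflect the equation and the weight evenly, and multiply by $\rho^{\pm\gamma}\overline{Rg}$. The commutator is absorbed because $|\nabla\rho^{\pm\gamma}|\le C\rho^{\pm\gamma}$. Second derivatives are estimated by interior regularity, and the case $j=1$ follows by differentiating the reflected equation.

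Eliminating $z$ leads to the operator
\[
\CM=I+\CS^\T(I-\lambda R)\CS.
\]
It is symmetric for $(\cdot,\cdot)$ and uniformly bounded on $H^0_\pm$ and $H^1_\pm$. We have $\re(\CM g,\bar g)\ge\|g\|_{L_2}^2$, because $\re\frac\mu{\lambda+\mu}\ge0$ for $\mu\ge0$. Let $\mathbb V$ be the space of fields in $J_2\cap H^1_2$ with zero trace. For $g,F\in L_2$, the Lax--Milgram theorem gives a unique $u\in\mathbb V$, holomorphic in $\lambda$, such that
\begin{equation}\label{red}
\lambda(u,v)+(\CM\nabla u,\nabla v)=(g,v)+(F,\nabla v)\qquad(v\in\mathbb V).
\end{equation}

\begin{lem}\label{lem:energy}
Let $\lambda_0$ be large, and let $u$ solve \eqref{red}.
\begin{enumerate}
\item If $g=0$, then $|\lambda|^{1/2}\|u\|_-+\|\nabla u\|_-\le C\|F\|_-$.
\item If $F=0$, then $\|\nabla^2u\|_\pm\le C(\|g\|_\pm+|\lambda|^{1/2}\|\nabla u\|_\pm)$ for each sign.
\end{enumerate}
\end{lem}
\begin{proof}
Set $\ell=|\lambda|^{-1/2}$ and $B=\ell^{-1}\|u\|_-+\|\nabla u\|_-$. Take $h$ and $\zeta$ from Lemma \ref{lem:layer} for $\bar u$, and test \eqref{red} with $v=w\bar u-\nabla h+\zeta\in\mathbb V$. We have $(u,\nabla h)=0$. By \eqref{layer},
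\[
|\lambda(u,\zeta)|\le C\ell^{1/2}B^2,\qquad\|\nabla v-w\nabla\bar u\|_+\le C\ell^{-1/2}\|u\|_-\le C\ell^{1/2}B.
\]
Therefore
\begin{equation}\label{test}
\big|\lambda\|u\|_-^2+(\CM\nabla u,w\nabla\bar u)\big|\le C\ell^{1/2}B^2+C\|F\|_-B.
\end{equation}
Let $z=R\CS\nabla u$ and $y=(\Lambda-\Delta)z$, so that $\CS\nabla u=y+\lambda z$. Then
\[
(\CM\nabla u,w\nabla\bar u)=\|\nabla u\|_-^2+\|y\|_-^2+\bar\lambda\big(\|\Lambda^{1/2}z\|_-^2+\|\nabla z\|_-^2\big)+\bar\lambda(\nabla z,\bar z\otimes\nabla w).
\]
By \eqref{R}, the last term is bounded by $C\ell\|\nabla u\|_-^2$. Taking the real part in \eqref{test}, we bound $\|\nabla u\|_-^2$ by the right-hand side of \eqref{test}. Since $\CM$ is bounded, \eqref{test} then gives the same bound for $|\lambda|\|u\|_-^2$. Assertion 1 follows if $\ell$ is small.

For assertion 2, we write the equation as
\[
-\DV\big((I+\CS^\T\CS)\nabla u\big)+\nabla\fp=g_1-\lambda u,\qquad g_1=g-\lambda\DV(\CS^\T R\CS\nabla u).
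\]
By \eqref{R}, $\|g_1\|_\pm\le\|g\|_\pm+C\ell^{-1}\|\nabla u\|_\pm$. This is a Stokes system with constant positive definite coefficients and the no-slip condition. Its local $H^2_2$ estimate, in the interior and at a flat boundary \cite[Part I]{GM}, reads
\[
\|\nabla^2u\|_{L_2(\Omega_\ell(x))}\le C\|g_1-\lambda(u-e)\|_{L_2(\Omega_{2\ell}(x))}+C\ell^{-1}\|\nabla u\|_{L_2(\Omega_{2\ell}(x))}.
\]
Here $e$ is any constant vector, since constants can be put into $\nabla\fp$. We choose $e$ to be the mean of $u$ on $\Omega_{2\ell}(x)$ and use the Poincar\'e inequality. Summing over a covering with the weights $\rho(x)^{\pm\gamma}$ completes the proof.
\end{proof}

\begin{lem}\label{lem:dual}
For $g\in H^0_+$, let $v$ solve \eqref{red} with $F=0$, and set $\phi=\lambda^{-1}(g+\DV\CM\nabla v)$. Then $\phi\in\CT$, $\PP\phi=v$, and
\[
|\lambda|\|\phi\|_++\|\nabla v\|_{H^1_+}\le C\|g\|_+.
\]
\end{lem}
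\begin{proof}
Let $u$ be the solution in Lemma \ref{lem:energy}(1) for an arbitrary $F\in L_2$. By symmetry, $(F,\nabla v)=(g,u)$, and hence $|\lambda|^{1/2}\|\nabla v\|_+\le C\|g\|_+$. Lemma \ref{lem:energy}(2) and \eqref{R} give the remaining bounds. The identity $\PP\phi=v$ is the equation for $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Let $(u,z)$ be a solution. Then $z=R(\CS\nabla u+G)$. We insert this in the first equation and use the test function of Lemma \ref{lem:dual}. Since
\[
\lambda(u,\phi)+\langle\nabla u,\CM\nabla v\rangle=(u,\lambda\phi-\DV\CM\nabla v)=(u,g),
\]
we obtain
\begin{equation}\label{repr}
(u,g)=(k,\phi)-\langle\widetilde F,\nabla v\rangle,\qquad\widetilde F=F+\CS^\T(I-\lambda R)G.
\end{equation}
This proves the uniqueness.

In case 2, \eqref{repr} and \eqref{Pdiv} give the bound for $\|\lambda u\|_-$. Suppose first that $k\in J_2$ and $F,G\in H^1_2$. Then a solution is obtained from \eqref{red} with the right-hand side $(k+\DV\widetilde F,v)$. Lemma \ref{lem:energy}(2) and the inequality $\|\nabla u\|_-^2\le C\|u\|_-(\|u\|_-+\|\nabla^2u\|_-)$ give the bound for $\|u\|_{H^2_-}$, and \eqref{R} gives the bounds for $z$. The general case follows by density.

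In case 1, write $W=(W_1,W_2)$. Then $\widetilde F=(\lambda-\Delta)\widetilde W$ with $\widetilde W=W_1+\CS^\T(I-\lambda R)W_2$. By \eqref{repr}, \eqref{Pdiv}, and Lemma \ref{lem:dual},
\[
|(u,g)|\le|\lambda(\widetilde W,\nabla v)|+|(\nabla\widetilde W,\nabla^2v)|\le C\|W\|_{H^1_-}\|g\|_+.
\]
The function $z=R\CS\nabla u+(I-\Lambda R)W_2$ is estimated by \eqref{R}. Existence and holomorphy are known when $W\in H^3_2$ and $\pd_NW=0$ on $\pd\Omega$. Such $W$ are dense in $H^1_-$, and the bound is uniform in $\lambda$.
\end{proof}

\section{Maximal regularity}\label{sec:mr}
This section is devoted to the linear problem
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\pd_tu+\nabla\fp=\DV\big(\nabla u-\CS^\T(\Delta z-\Lambda z)+F\big),\qquad\dv u=0,\\
&\pd_tz=\Delta z-\Lambda z+\CS\nabla u+G,\\
&u=0,\ \pd_Nz=0\text{ on }\pd\Omega,\qquad(u,z)|_{t=0}=(u_0,z_0).
\end{aligned}\right.
\end{equation}
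It means that, for $\phi\in\CT$, $\psi\in H^1_+$, and almost every $t$,
\begin{equation}\label{linweak}
\begin{aligned}
(u(t),\phi)&=\langle u_0,\PP\phi\rangle-\int_0^t\langle\nabla u-\CS^\T(\Delta z-\Lambda z)+F,\nabla\PP\phi\rangle\,dt',\\
(z(t),\psi)&=(z_0,\psi)+\int_0^t\langle\Delta z-\Lambda z+\CS\nabla u+G,\psi\rangle\,dt'.
\end{aligned}
\end{equation}
Let $\EE=\EE_1\times\EE_2$, $z=(z_1,z_2)$, and $\Lambda z=(0,\Lambda_2z_2)$. Let $Z$ be the Banach space of pairs $(u,z)$ that satisfy the boundary conditions and have finite norm
\[
\|(u,z)\|_Z=\|u\|_{X_1}+\|z\|_{X_0}+\|(\nabla u,\nabla^2z)\|_{A_2}+\|z_2\|_{X_2}.
\]
By Lemma \ref{lem:prod}, $\|(\nabla u,\Delta z,z_2)\|_{X_2}\le C\|(u,z)\|_Z$. Thus \eqref{linweak} is meaningful for $(u,z)\in Z$ and coefficients in $X_0$.

\begin{thm}\label{thm:mr}
Let $g:\Omega\to\R^n$ satisfy $|g|\le M_1$. Let $\CS$ and $\Lambda_2$ be given smooth functions of $e^{t\Delta}g$, and assume that $\Lambda_2$ is symmetric and $\Lambda_2\ge\mu_0>0$ in $\Omega\times\R_+$. There are $\delta,C>0$, depending only on $N$, $M_1$, $\mu_0$, and these smooth functions, such that the following holds if $[g]\le\delta$. For $u_0\in\BMO^{-1}$, $z_0\in L_\infty$, and $\Phi=(F,G)\in X_2$, problem \eqref{lin} has a unique solution in $Z$, and
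\begin{equation}\label{mr}
\|(u,z)\|_Z\le C\big(\|u_0\|_{\BMO^{-1}}+\|z_0\|_{L_\infty}+\|\Phi\|_{X_2}\big).
\end{equation}
Moreover, $z(t)\to z_0$ in $H^0_-$ as $t\to0$.
\end{thm}

We first prove a local estimate for constant coefficients. For an interval $I$, set
\[
|g|_I=\sum_{|\alpha|\le N+1}\|\pd^\alpha g\|_{L_2(I,H^1_-)}.
\]

\begin{lem}\label{lem:const}
Let $\CS$ and $\Lambda\ge0$ be constant, and let $u_0$, $z_0$, and $\Phi$ be as above. Then \eqref{linweak} has exactly one solution such that $e^{-\mu t}(u,z)\in L_2(\R_+,H^0_-\times H^1_-)$ for some $\mu$. It satisfies the boundary conditions for $t>0$, and
\begin{multline}\label{local}
\|u\|_{\LL(H^0_-)}+\|z\|_{\LL(H^1_-)}+|(u,\nabla u,z,\nabla z,\nabla^2z,\Lambda z)|_{(1,2)}\\
\le C\big(\|u_0\|_{\BMO^{-1}}+\|z_0\|_{L_\infty}+\|\CW\Phi\|_{\LL(H^1_-)}+|\Phi|_{(1/2,4)}\big)
\end{multline}
with $C$ independent of $\Lambda$.
\end{lem}
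\begin{proof}
Write $u_0=\DV F_0$ with $[F_0]\le2\|u_0\|_{\BMO^{-1}}$, and set $W=e^{t\Delta}(F_0-F_0^\circ,z_0)+\CW\Phi$. By Lemmas \ref{lem:bmo} and \ref{lem:pot}, $\|W\|_{\LL(H^1_-)}$ is bounded by the right-hand side of \eqref{local}. By the identity in Lemma \ref{lem:pot}, the Laplace transform of \eqref{linweak} is \eqref{res} with $k=0$ and with the sources $(\lambda-\Delta)\widehat W(\lambda)$. Theorem \ref{thm:res} therefore gives the uniqueness. Together with the Paley--Wiener theorem in Hilbert spaces, its first case gives the existence and the bound for the first two terms of \eqref{local}.

The annihilator of $J_-$ is $\{\phi\in H^0_+\mid\PP\phi=0\}\subset\CT$, so \eqref{linweak} shows that $u(t)\in J_-$. Choose intervals $(1/2,4)=I_{-1}\Supset I_0\Supset\dots\Supset I_{N+1}=(1,2)$ and $\chi_j\in C_c^\infty(I_{j-1})$ with $\chi_j=1$ on $I_j$. The Laplace transform of $\chi_j(u,z)$ solves \eqref{res}, where $(k,F,G)$ is the transform of $(\chi_j'u,\chi_jF,\chi_jG+\chi_j'z)$. The problem is invariant under translations in $(t,x')$. Hence we can apply Theorem \ref{thm:res}(2) and the Plancherel theorem to difference quotients. We find that
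\[
n_j:=\sum_{|\alpha|\le j}\Big(\|\pd_t\pd^\alpha(u,z)\|_{L_2(I_j,H^0_-\times H^1_-)}+\|\pd^\alpha(u,z,\Lambda z)\|_{L_2(I_j,H^2_-\times H^3_-\times H^1_-)}\Big)
\]
satisfies
\[
n_j\le C|\Phi|_{(1/2,4)}+C\sum_{|\alpha|\le j}\|\pd^\alpha(u,z)\|_{L_2(I_{j-1},H^0_-\times H^1_-)}.
\]
The last sum has already been estimated for $j=0$, and it is at most $Cn_{j-1}$ for $j\ge1$. This proves \eqref{local}. The same argument on other time intervals gives the boundary conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mr}]
Let $B$ denote the sum of the three norms on the right of \eqref{mr}. Let $\|\cdot\|_{Z'}$ be the norm of $Z$ with $\|z_2\|_{A_2}$ in place of $\|z_2\|_{X_2}$. By the second equation,
\[
z_2=\Lambda_2^{-1}(\Delta z+\CS\nabla u+G)_2-\Lambda_2^{-1}\pd_tz_2.
\]
We have $|z_2|+t^2|\pd_tz_2|\le C\|(u,z)\|_{Z'}$. Therefore Lemma \ref{lem:prod}(4) gives
\begin{equation}\label{ZZ}
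\|(u,z)\|_Z\le C\big(\|(u,z)\|_{Z'}+B\big).
\end{equation}

Problem \eqref{lin} is invariant under the scaling
\[
(u,z,\Phi,\CS,\Lambda)\mapsto(\ell u_\ell,z_\ell,\ell^2\Phi_\ell,\CS_\ell,\ell^2\Lambda_\ell),
\]
which preserves $B$, $[g]$, and $\|g\|_{L_\infty}$. The supremum over $\ell$ and $x_0$ of the rescaled left-hand side of \eqref{local} controls $\|(u,z)\|_{Z'}$. By \eqref{carleson}, \eqref{pot}, and the integrability of $w$, the right-hand side is at most $CB$. Since the constant in \eqref{local} does not depend on $\Lambda$, the theorem holds for constant coefficients.

Now let $(u,z)\in Z$ be a solution with variable coefficients. Fix $\ell$ and $x_0$, rescale, and freeze the coefficients at $(x_0,1)$. This adds to $\Phi$ finitely many terms $(m-m^\circ)\Psi$. Here $m$ is a fixed smooth function of the heat extension of the rescaled $g$, $m^\circ=m(x_0,1)$, and $\Psi$ is a component of $\ell^2(\nabla u,\Delta z,z_2)_\ell$. In particular, $\|\Psi\|_{X_2}$ is bounded by a constant times the original norm $\|(u,z)\|_Z$.

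By Lemma \ref{lem:bmo}, $m-m^\circ$ and its derivatives are bounded by $C\delta\log(1+\rho)$ for $1/2\le t\le4$. Since $w\log^2(1+\rho)$ is integrable,
\[
|(m-m^\circ)\Psi|_{(1/2,4)}\le C\delta\|\Psi\|_{X_2}.
\]
Next, decompose $(m-m^\circ)\Psi=\widetilde\Psi_0+\sum_j\pd_j\widetilde\Psi_j$ by \eqref{module}. The function $m$ is bounded and $\|\nabla m\|_{\CC_2}\le C\delta$. Hence \eqref{carleson} and the Cauchy--Schwarz inequality give
\[
\|\widetilde\Psi_0\|_{\CC_1}\le C\|\Psi\|_{X_2},\qquad\iint|\widetilde\Psi_0|\omega\le C\delta\|\Psi\|_{X_2},\qquad\iint|\widetilde\Psi_j|^2\omega\le C\delta^2\|\Psi\|_{X_2}^2.
\]
By \eqref{pot}, $\|\CW((m-m^\circ)\Psi)\|_{\LL(H^1_-)}\le C\delta^{1/2}\|\Psi\|_{X_2}$. We apply \eqref{local}, take the supremum over $\ell$ and $x_0$, and use \eqref{ZZ}. The result is
\[
\|(u,z)\|_Z\le CB+C\delta^{1/2}\|(u,z)\|_Z.
\]
For small $\delta$, this proves \eqref{mr} and the uniqueness.

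The estimate is uniform for the coefficients $(s\CS,s\Lambda_2+(1-s)I)$, $0\le s\le1$. For $s=0$, they are constant. Changing $s$ to $s'$ adds a source, linear in $(u,z)$, of $X_2$ norm at most $C|s-s'|\|(u,z)\|_Z$. The method of continuity therefore gives the existence for $s=1$. Finally, $z=e^{t\Delta}z_0+\CW(\CS\nabla u+G-\Lambda z)$, and Lemma \ref{lem:pot} gives the last assertion.
\end{proof}

\section{Global well-posedness}\label{sec:global}
We turn to the proof of Theorem \ref{thm:global}. Constants may depend on $M$.

\subsection{Reformulation}
Let $\pi$ be the nearest point projection onto $\CN$. Set $\nu(P)=P-\pi(P)$ and $\Theta=(\pi,\nu)$, a map into $\EE=\bS_0\times\bS_0$. For $P\in\CN$, the maps $\pi'(P)$ and $\nu'(P)$ are the orthogonal projections onto the tangent and normal spaces. Hence the left inverse $\Theta^+=(\Theta'^\T\Theta')^{-1}\Theta'^\T$ of $\Theta'$ equals $\Theta'^\T$ on $\CN$. Define
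\[
\Xi(P)=(\Xi_1,\Xi_2)(P)=\Theta'(P)\int_0^1f'\big(\pi(P)+s\nu(P)\big)\,ds+\big(0,\pi'(\pi(P))\big),
\]
and let $\Xi_0=\Xi_1+\Xi_2$. Since $\pi'(\pi(P))\nu(P)=0$ and $\pi'+\nu'=I$, we have near $\CN$
\begin{equation}\label{Xi}
\Xi\nu=\Theta'f,\qquad\Xi_0\nu=f,\qquad\Xi_2\nu=\nu'f.
\end{equation}
On $\CN$, we have $\Xi_1=0$, and $\Xi_2=f'+\pi'$ is symmetric and positive definite. Thus $\Xi_0$ and $\Xi_2$ are invertible near $\CN$. We extend all these functions, including the two inverses, smoothly from a neighborhood of $\CN$ to $\bS_0$.

As in \cite{W}, the heat extension of the data serves as a reference field. Set
\[
\bar Q=e^{t\Delta}Q_0,\qquad\bar P=e^{(t+1)\Delta}Q_0,\qquad\Gamma=\bar Q-\bar P=-\int_0^1\Delta e^{t\Delta}e^{s\Delta}Q_0\,ds.
\]
For $s\ge1$, we have
\[
\dist(e^{s\Delta}Q_0(x),\CN)\le e^{s\Delta}\big(|Q_0-e^{s\Delta}Q_0(x)|+\dist(Q_0,\CN)\big)(x)\le C\CI.
\]
Hence $P_*=\pi(\bar P)$ takes values in $\CN$ if $\CI$ is small. Lemma \ref{lem:bmo} gives
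\begin{equation}\label{data}
\|(\nabla\bar Q,\nabla\bar P)\|_{X_1}+\|\nabla^2(\bar Q,\bar P)\|_{A_2}+\|(\Delta\bar Q,\Delta\bar P,\Gamma)\|_{X_2}+\|\bar P-P_*\|_{X_0}\le C\CI.
\end{equation}

For an unknown $z=(z_1,z_2)$, put
\begin{gather*}
Q=\bar Q+z_1+z_2,\qquad P=\bar P+z_1+z_2=Q-\Gamma,\\
\CG=\CS(Q)\nabla u-(u\cdot\nabla)Q-f(Q)+f(P),\qquad\CK=\sum_j\Theta''(P)[\pd_jP,\pd_jP].
\end{gather*}
Suppose that $P$ is near $\CN$ and that
\begin{equation}\label{constraint}
z_2=\nu(P),\qquad\text{that is,}\qquad z=\Theta(P)-(\bar P,0).
\end{equation}
The equation for $Q$ is $(\pd_t-\Delta)P=\CG-f(P)$. By the chain rule and \eqref{Xi}, this equation and the initial condition are equivalent to
\begin{equation}\label{zeq}
(\pd_t-\Delta)z+\Xi(P)z_2=\Theta'(P)\CG-\CK,\qquad z_0=\big(-\nu(e^\Delta Q_0),\nu(e^\Delta Q_0)\big).
\end{equation}
In the same way, $H$ is equal to
\[
\widetilde H=\Theta^+(P)\big(\Delta z+(\Delta\bar P,0)-\CK-\Xi(P)z_2\big)+\Delta\Gamma-f(Q)+f(P).
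\]

We now drop \eqref{constraint}. The \emph{extended system} consists of \eqref{zeq} and the momentum equation in \eqref{BE2} with $\widetilde H$ in place of $H$. It is problem \eqref{lin} with the coefficients $\CS_*=\Theta'(P_*)\CS(\bar Q)$ and $\Lambda_2=\Xi_2(P_*)$, and with the sources
\begin{align*}
F&=\CS_*^\T(\Delta z-\Lambda z)-\CS(Q)^\T\widetilde H-u\otimes u-\nabla Q\odot\nabla Q,\\
G&=\Lambda z-\Xi(P)z_2-\CS_*\nabla u+\Theta'(P)\CG-\CK.
\end{align*}

\subsection{Existence}
Theorem \ref{thm:mr} applies with $g=(Q_0,e^\Delta Q_0)$. Note that $\CS_*^\T=\CS(\bar Q)^\T\Theta^+(P_*)$ and $\Lambda z=\Xi(P_*)z_2$, and that $f(Q)-f(P)$ is a polynomial in $(P,Q)$ applied to $\Gamma$. Hence $\Phi=(F,G)$ is a sum of terms of the following three types, where $m$ denotes a smooth function:
\begin{align*}
&\big(m(P,Q)-m(P_*,\bar Q)\big)\Psi,&&\Psi\in\{\nabla u,\Delta z,z_2\};\\
&m(P,Q)[g_1,g_2],&&g_1,g_2\in\{u,\nabla P,\nabla Q\};\\
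&m(P,Q)\Psi,&&\Psi\in\{\Delta\bar Q,\Delta\bar P,\Gamma\}.
\end{align*}
By Lemma \ref{lem:prod} and \eqref{data}, on the ball of radius $\sigma_1\le1$ in $Z$ we have $\|\Phi\|_{X_2}\le C(\CI+\|(u,z)\|_Z^2)$, and $\Phi$ has Lipschitz constant at most $C(\CI+\sigma_1)$. Also $\|z_0\|_{L_\infty}\le C\CI$. We fix $\sigma_1$ small and then take $\ve_0$ small. The contraction principle gives a unique solution of the extended system in this ball, and $\|(u,z)\|_Z\le C\CI$. In particular, $P$ stays near $\CN$ and $|Q|\le M+1$.

Next, we verify \eqref{constraint}. Adding the two components of \eqref{zeq} gives $(\pd_t-\Delta)P=\CG-\Xi_0(P)z_2$. Thus $y=z_2-\nu(P)$ satisfies
\[
(\pd_t-\Delta)y=(\nu'\Xi_0-\Xi_2)(P)z_2=(\nu'\Xi_0-\Xi_2)(P)y,
\]
where the last equality follows from \eqref{Xi}. Moreover, $\pd_Ny=0$ on $\pd\Omega$, and $y(t)\to0$ in $H^0_-$ as $t\to0$. Multiplying by $wy$, we get $\frac d{dt}\|y\|_-^2\le C\|y\|_-^2$. Hence $y=0$, and $(u,Q)$ is a solution of \eqref{BE}.

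We have $f(Q)=\Xi_0(P)z_2+f(Q)-f(P)$ and $\dist(Q,\CN)\le|z_2|+|\Gamma|\le C\CI/t$. Together with \eqref{data} and the equation for $Q$, this gives $E(u,Q)\le C\CI$ and the pointwise estimate.

Finally, let $(u_0',Q_0')$ be other admissible data. The coefficients and $(\bar Q,\bar P,P_*)$ change by at most $C\|Q_0-Q_0'\|_{L_\infty}$ in $X_0$. The same is true of $(\Delta\bar Q,\Delta\bar P,\Gamma)$ in $X_2$ and of $z_0$ in $L_\infty$. We apply \eqref{mr} to the difference of the two solutions and absorb the contractive part. This proves the Lipschitz continuity.

\subsection{Necessity and uniqueness}
\begin{lem}\label{lem:f}
Let $(u,Q)$ be as in Theorem \ref{thm:global}(2) with $\sigma_0$ small, and write $E=E(u,Q)$. Then $\|(f(Q),\Sigma,\pd_tQ)\|_{X_2}\le CE$. Moreover, $Q(t)$ converges in $H^0_-$ to a bounded function $Q_0$ as $t\to0$, and $|Q-e^{t\Delta}Q_0|\le CE$.
\end{lem}
\begin{proof}
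By Lemma \ref{lem:prod}, $\|Q\|_{X_0}\le C$, and $\Psi=\Delta Q+\CS(Q)\nabla u-(u\cdot\nabla)Q$ satisfies $\|\Psi\|_{X_2}\le CE$. Since $|\pd_tQ|\le CE/t$, we have $|f(Q)|\le CE(1+|\log t|)$ for $t\le1$.

For $t\ge1$, $Q$ is near $\CN$. The function $y=\nu(Q)=\Xi_0^{-1}(Q)f(Q)$ satisfies $|\pd_ty|\le CEt^{-2}$ by Lemma \ref{lem:prod}(1). On the other hand, $\pd_ty=\nu'(Q)\Psi-\Xi_2(Q)y$ by \eqref{Xi}. Hence
\[
f(Q)=(\Xi_0\Xi_2^{-1})(Q)\big(\nu'(Q)\Psi-\pd_ty\big)\qquad(t\ge1).
\]
Lemma \ref{lem:prod}(4) gives the bound for $f(Q)$, and the bounds for $\Sigma$ and $\pd_tQ$ follow.

The function $Q-\CW(\pd_tQ-\Delta Q)$ is a bounded solution of the Neumann heat equation. It therefore equals $e^{t\Delta}Q_0$ for some bounded $Q_0$, and Lemma \ref{lem:pot} completes the proof.
\end{proof}

We prove assertion 2 of Theorem \ref{thm:global} by duality with the Hardy space $\mathcal H^1=\mathcal H^1(\R^N)$; compare \cite{ADT} for the whole space. For $g\in C_c^\infty(\Omega)$, set
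\[
g^t(x)=\int\eta(y)g(x-\sqrt ty)\,dy,\qquad g^{t,j}(x)=\frac1{2\sqrt t}\int y_j\eta(y)g(x-\sqrt ty)\,dy.
\]
These functions belong to $C_c^\infty(\Omega)$, and $\pd_tg^t=-\sum_j\pd_jg^{t,j}$. The kernels $\nabla\eta$ and $y_j\eta$ have mean zero. If $\int g=0$, the maximal and square function characterizations of $\mathcal H^1$ and the duality of tent spaces \cite{CMS,St} give
\[
\iint|h||g^t|\le C\|h\|_{\CC_1}\|g\|_{\mathcal H^1},\qquad\iint|h|\big(|\nabla g^t|+|g^{t,j}|\big)\le C\|h\|_{\CC_2}\|g\|_{\mathcal H^1}.
\]

Let $v\in C^\infty_{c,\sigma}$. Since $\Sigma\in X_2$, the limit $\langle u_0,v\rangle=\lim_{t\to0}(u(t),v)$ exists. We have $v^t\in C^\infty_{c,\sigma}$, $\|v^t-v\|_{L_1}=O(t)$, and $|u|\le CEt^{-1/2}$. Hence $(u(t),v^t)$ tends to $\langle u_0,v\rangle$ as $t\to0$ and to $0$ as $t\to\infty$. Its derivative is $-(\Sigma,(\nabla v)^t)-\sum_j(u,(\pd_jv)^{t,j})$. Therefore
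\[
|\langle u_0,v\rangle|\le CE\|\nabla v\|_{\mathcal H^1}.
\]
The Hahn--Banach theorem and the duality $(\mathcal H^1)^*=\BMO(\R^N)$ give $\|u_0\|_{\BMO^{-1}}\le CE$.

Similarly, let $\int g=0$. Then $(Q(t),g^t)$ tends to $(Q_0,g)$ as $t\to0$ and to $0$ as $t\to\infty$, and its derivative is $(\pd_tQ,g^t)+\sum_j(\pd_jQ,g^{t,j})$. If $g$ is supported in a cube $K$, we obtain
\[
|(Q_0,g)|\le CE\|g\|_{\mathcal H^1}\le CE|K|^{1/2}\|g\|_{L_2}.
\]
Thus $[Q_0]\le CE$. By Lemma \ref{lem:f}, $\dist(e^\Delta Q_0,\CN)\le CE$, so the last term of $\CI$ is also bounded by $CE$. This proves assertion 2.

It remains to prove the uniqueness in assertion 1. Let $(u,Q)$ be any solution with $|Q|\le M+1$ and $E\le\sigma_0$. Set $P=Q-\Gamma$, and define $z$ by \eqref{constraint}. Lemma \ref{lem:f}, Lemma \ref{lem:prod}(1), and \eqref{data} give $\|P-P_*\|_{X_0}\le C(\sigma_0+\CI)$ and $\|f(P)\|_{X_2}\le C(\sigma_0+\CI)$. Since
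\[
z=\Theta(P)-\Theta(P_*)+(P_*-\bar P,0),\qquad z_2=\Xi_0^{-1}(P)f(P),
\]
we get $\|(u,z)\|_Z\le C(\sigma_0+\CI)$. We choose $\sigma_0$ and then $\ve_0$ so small that this is at most $\sigma_1$. The pair $(u,z)$ solves the extended system, so it is the fixed point found above. The proof of Theorem \ref{thm:global} is complete.\qed

\section{Weighted estimates}\label{sec:weight}
This section contains the proof of Theorem \ref{thm:weight}. We use \eqref{lin} with $\EE_1=\{0\}$, $z=Q$, $\CS=\CS(0)$, and $\Lambda=a$. Then \eqref{BE2} is \eqref{lin} with a source $\Phi(U)=\Phi'(U)+\Phi''(U)$ of the following form. The term $\Phi'$ is the sum of a quadratic form in $V$ and of $m(Q)\nabla V$, where $m$ is a polynomial with $m(0)=0$. The term $\Phi''$ is a polynomial in $Q$ without constant and linear parts.

Let $U^0=0$, and let $U^{n+1}\in Z$ solve \eqref{lin} with the data $U_0$ and the source $\Phi(U^n)$. By Theorem \ref{thm:mr} and Lemma \ref{lem:prod}, $\|U^n\|_Z\le C\ve$, and $U^n$ converges in $Z$. The limit is a solution with $E\le C\ve$, so it is the solution $U$ of Theorem \ref{thm:global}. We shall estimate $U^n$ uniformly in $n$. The bounds pass to $U$ by weak lower semicontinuity.

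\subsection{Estimates of the nonlinear terms}
\begin{lem}\label{lem:GN}
Let $1<s<\infty$, and let $U$ be one of the $U^n$ or their limit. At every time $t$ at which $U(t)\in\CD(\CA_s)$, we have
\begin{gather}
\big\||V||\nabla V|\big\|_{L_s}+\|\nabla\Phi(U)\|_{L_s}\le C\ve\|(\nabla^2V,\nabla Q)\|_{L_s},\label{N1}\\
\|\Phi'(U)\|_{L_s}\le C\ve\big(\|\nabla V\|_{L_s}+t^{-1/2}\|V\|_{L_s}\big),\qquad\|\nabla\Phi''(U)\|_{L_s}\le\frac{C\ve}{1+t}\|\nabla Q\|_{L_s}.\label{N2}
\end{gather}
\end{lem}
\begin{proof}
We have $(1+t)|Q|+t^{1/2}|V|+t|\nabla V|\le C\ve$. This gives \eqref{N2} and reduces \eqref{N1} to the bound for $|V||\nabla V|$. It also shows that $V(t)\in H^1_{\tilde s}$ for all $\tilde s\ge s$. We claim that
\begin{equation}\label{GN}
\|V\|_{L_{3s}}^2\le C\ve\|\nabla V\|_{L_{3s/2}}.
\end{equation}
For $\nabla Q$, this is the Gagliardo--Nirenberg inequality. For $u$, we apply Hedberg's argument \cite{He} to the vorticity. Set
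\[
h_j(x,\ell)=\sum_k\int y_k\eta(y)(\pd_ku_j-\pd_ju_k)(x+\ell y,t)\,dy.
\]
Then $|h|\le C(\nabla u)^\star$, where $^\star$ denotes the Hardy--Littlewood maximal function. We also have $|h|\le C\ve\ell^{-2}$. For $\ell^2\le t$, this follows from $|\nabla u|\le C\ve/t$. For $\ell^2>t$, an integration by parts gives $h_j=(u(t),v)$ with some $v\in C^\infty_{c,\sigma}$ that is supported in $\Omega_{3\ell}(x)$ and satisfies $|\nabla^iv|\le C\ell^{-N-1-i}$. The bound then follows from \eqref{linweak}, because $\|u_0\|_{\BMO^{-1}}$ and the $X_2$ norm of the stress are at most $C\ve$. Consequently,
\[
\int_0^\infty|h|\,d\ell\le C\big(\ve(\nabla u)^\star\big)^{1/2}.
\]
On the other hand,
\[
\pd_\ell\int\eta(y)u(x+\ell y)\,dy=h+\nabla\int\eta(y)\,y\cdot u(x+\ell y)\,dy.
\]
The average on the left tends in $L_{3s}$ to $u$ as $\ell\to0$ and to $0$ as $\ell\to\infty$. Applying $\PP$, we get $u=-\PP\int_0^\infty h\,d\ell$, and \eqref{GN} follows.

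Now we combine \eqref{GN} with $\|\nabla V\|^2_{L_{3s/2}}\le C\|V\|_{L_{3s}}\|\nabla^2V\|_{L_s}$. This gives first $\|V\|_{L_{3s}}^3\le C\ve^2\|\nabla^2V\|_{L_s}$, and then $\|V\|_{L_{3s}}\|\nabla V\|_{L_{3s/2}}\le C\ve\|\nabla^2V\|_{L_s}$.
\end{proof}

\subsection{Estimates of the semigroup}
For $\Phi=(F,G)$, we write $\Pi\Phi=(\PP\DV F,G)$.

\begin{lem}\label{lem:semi}
The semigroups of Theorem \ref{thm:known} are consistent in $s$; we denote them by $e^{t\CA}$. They satisfy
\begin{equation}\label{S1}
\|e^{t\CA}\Pi\Phi\|_s\le Ct^{-1/2}\|\Phi\|_{L_s},\qquad\|e^{t\CA}U_0\|_s\le Ct^{-d_s}\|U_0\|_q\qquad(q\le s<\infty),
\end{equation}
where $e^{t\CA}\Pi$ is extended to $L_s$ by density. If $0<d_s<1/2$, then
\begin{equation}\label{S2}
\Big(\sum_{k\in\mathbb Z}\big(2^{kd_s}\|e^{2^k\CA}U_0\|_s\big)^q\Big)^{1/q}\le C\|U_0\|_q.
\end{equation}
Finally, suppose that $U_0\in\CX_q$, $t^{1/2}\Phi'(U^n)\in L_\infty(\R_+,L_q)$, and $\nabla\Phi''(U^n)\in L_1(\R_+,L_q)$. Then
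\begin{equation}\label{duhamel}
U^{n+1}(t)=e^{t\CA}U_0+\int_0^te^{(t-t')\CA}\Pi\Phi(U^n)(t')\,dt'.
\end{equation}
\end{lem}
\begin{proof}
Let $\CV_sg$ be the velocity component of $(\lambda-\CA_s)^{-1}(\PP g,0)$. It is the unique solution in $J_s\cap H^2_s$, with zero trace, of $\lambda v-\PP\DV\CM\nabla v=\PP g$. Since $\CM$ is symmetric, $\CV_{s'}$ is the transpose of $\CV_s$, where $s'=s/(s-1)$. Let $g\in C_c^\infty$ and $\re\lambda\ge\lambda_0$. Lemma \ref{lem:dual} and the inclusion $H^0_+\subset L_1\cap L_2$ show that $\CV_2g\in H^2_s$ for $1<s\le2$. Thus $\CV_sg=\CV_2g$ for these $s$, and by transposition for all $s$. The pair $(u,Q)=(\lambda-\CA_s)^{-1}(h,G)$ is given by
\begin{equation}\label{elim}
u=\CV_s\big(h+\DV\CS^\T(I-\lambda R)G\big),\qquad Q=R(\CS\nabla u+G).
\end{equation}
Hence the semigroups are consistent.

By transposition, $\|\CV_s\DV F\|_{L_s}\le C|\lambda|^{-1/2}\|F\|_{L_s}$ in the sector of Theorem \ref{thm:known}. By reflection and the Mikhlin theorem, the operators $\lambda R$ and $|\lambda|^{1/2}\nabla R$ are uniformly bounded on $L_s$. So is $\nabla R\nabla$ on functions with zero trace. Therefore \eqref{elim} gives $\|(\lambda-\CA_s)^{-1}\Pi\Phi\|_s\le C|\lambda|^{-1/2}\|\Phi\|_{L_s}$, and the Dunford integral gives the first bound in \eqref{S1}. The second follows from Theorem \ref{thm:known}, the Gagliardo--Nirenberg inequality, and the semigroup property.

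For \eqref{S2}, we use the interpolation argument of Giga \cite{Gi}. By means of $\PP$ and $I-\PP$, the spaces $\CX_q$ are complemented subspaces of $L_q$ with a common projection. The sublinear map $U_0\mapsto\|e^{t\CA}U_0\|_s$ is of weak type $(q,1/d_s)$, and the same holds for all nearby values of $q$. By the Marcinkiewicz theorem, it maps $\CX_q$ into the Lorentz space $L_{1/d_s,q}(\R_+)$. Since $\|e^{t\CA}U_0\|_s\le C\|e^{t'\CA}U_0\|_s$ for $t'\le t$, this is \eqref{S2}.

To prove \eqref{duhamel}, we compare Laplace transforms for $\re\lambda>\lambda_0$. Let $g\in C_c^\infty$, $v=\CV_2g$, and $\psi=(I-\lambda R)\CS\nabla v$. Then $\nabla v,\psi\in L_1\cap L_{q'}$, and $\langle u_0,v\rangle=(u_0,v)$ by Lemma \ref{lem:P}. With $(F,G)=\Phi(U^n)$, formula \eqref{repr} gives
\[
(\widehat u^{\,n+1},g)=(u_0,v)-(Q_0,\psi)-\int_0^\infty e^{-\lambda t}\big((F,\nabla v)+(G,\psi)\big)\,dt.
\]
By \eqref{elim} and an integration by parts, the velocity on the right of \eqref{duhamel} satisfies the same identity. Thus the two velocities agree. The second components solve the same Neumann heat equation, so they agree modulo constants.
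\end{proof}

\subsection{Proof of Theorem \ref{thm:weight}}
Let $U_0\in\CX_q$, $p_1=\max\{p,3\}$, and $I_k=(2^k,2^{k+1})$ for $k\in\mathbb Z$. Define
\[
m^s_k(U)=2^{kd_s}\|V\|_{L_\infty(I_k,L_s)},\qquad e^s_k(U)=m^s_k(U)+2^{k(d_s+1-1/p_1)}\|\mathsf DU\|_{L_{p_1}(I_k,L_s)}.
\]
Since $p_1>2$, the trace theorem, the Sobolev embedding, and scaling give
\begin{equation}\label{emb}
2^{k(d_s+1/2)}\|\nabla V\|_{L_\infty(I_k,L_s)}+m_k^{\tilde s}(U)\le Ce^s_k(U)\qquad\text{if }0\le\frac1s-\frac1{\tilde s}<\frac1N.
\end{equation}
When \eqref{duhamel} holds, we may apply Theorem \ref{thm:known} to $\chi U^{n+1}$, where $\chi(t)$ vanishes for $t<2^{k-1}$, equals $1$ for $t>2^k$, and satisfies $|\chi'|\le C2^{-k}$. By \eqref{N1}, we obtain
\begin{equation}\label{smooth}
e^s_k(U^{n+1})\le C(m^s_{k-1}+m^s_k)(U^{n+1})+C\ve(e^s_{k-1}+e^s_k)(U^n).
\end{equation}
Below, $\ve$ is decreased finitely many times.

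First, let $s=q$, and assume that $B_n=\sup_ke^q_k(U^n)$ is finite. By \eqref{N2} and \eqref{emb}, $\|\Phi'(U^n)\|_{L_q}\le C\ve t^{-1/2}B_n$. Since $\nabla Q$ is a component of both $V$ and $\mathsf DU$, we have $\int_{I_k}\|\nabla Q^n\|_{L_q}dt\le C\min\{2^k,1\}B_n$. Hence
\begin{equation}\label{L1}
\int_0^\infty\|\Pi\Phi''(U^n)\|_q\,dt\le C\ve B_n.
\end{equation}
Thus \eqref{duhamel} holds, and \eqref{S1} gives $\sup_t\|U^{n+1}(t)\|_q\le C\|U_0\|_q+C\ve B_n$. By \eqref{smooth}, $B_{n+1}$ obeys the same bound. Since $B_0=0$, we conclude that $B_n\le C\|U_0\|_q$ for all $n$.

Second, fix $s\in(q,r]$ with $d_s<1/2$. We estimate \eqref{duhamel} in $\CX_s$ for $t\in I_k$. For $\Phi'$ we use \eqref{S1}, \eqref{N2}, and \eqref{emb}. For $\Phi''$ we split the integral at $t'=2^{k-1}$, and use \eqref{N2} on the later part. This gives
\begin{align*}
m^s_k(U^{n+1})\le{}&C2^{kd_s}\|e^{2^k\CA}U_0\|_s+C\int_0^\infty2^{kd_s}\|e^{2^{k-1}\CA}\Pi\Phi''(U^n)(t')\|_s\,dt'\\
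&+C\ve\sum_{j\le k}2^{(j-k)(1/2-d_s)}e^s_j(U^n).
\end{align*}
We take the $\ell^q$ norm in $k$. By \eqref{S2}, \eqref{L1}, the inequalities of Minkowski and Young, and \eqref{smooth},
\[
\|e^s(U^{n+1})\|_{\ell^q}\le C\|U_0\|_q+C\ve\|e^s(U^n)\|_{\ell^q}.
\]
Therefore
\begin{equation}\label{lq}
\sup_n\|e^s(U^n)\|_{\ell^q}\le C\|U_0\|_q.
\end{equation}
If \eqref{lq} holds for $s$, then \eqref{emb} bounds $\|m^{\tilde s}(U^n)\|_{\ell^q}$. For finite $\tilde s$, \eqref{smooth} and induction on $n$ then give \eqref{lq} for $\tilde s$. After finitely many steps, we obtain \eqref{lq} for $s=r$ and for some $s>N$. By \eqref{emb}, the latter bounds $m_k^\infty(U^n)$. Interpolation between $q$ and $\infty$ proves assertion 1.

Third, let $U_0\in\CD_{r,p}$. The first step, with $r$ in place of $q$, gives \eqref{duhamel} in $\CX_r$ and the bound for $\sup_t\|U^n(t)\|_r$. Theorem \ref{thm:known} and \eqref{N1} give
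\[
\|\mathsf DU^{n+1}\|_{L_p(\R_+,L_r)}\le C\|U_0\|_{\CD_{r,p}}+C\ve\|\mathsf DU^n\|_{L_p(\R_+,L_r)}.
\]
For the limit, the first equation of \eqref{BE} gives $|\nabla\fp|\le C(|\mathsf DU|+|V||\nabla V|)$. Hence $\|\nabla\fp\|_{L_r}\le C\|\mathsf DU\|_{L_r}$ by \eqref{N1}, and assertion 2 follows.

For $k\ge0$, the H\"older inequality gives
\[
\|(1+t)^\kappa\mathsf DU\|_{L_p(I_k,L_r)}\le C2^{k(\kappa-\kappa_*)}e^r_k(U).
\]
By \eqref{lq}, the right-hand side belongs to $\ell^p$ if $\kappa<\kappa_*$, or if $\kappa=\kappa_*$ and $p\ge q$. Together with assertion 2 on $(0,1)$, this proves assertion 3.

Finally, suppose that \eqref{weighted} holds for some $\kappa$, $\ve$, and $C$. We apply it to the data $\delta U_0$ with $U_0\in C^\infty_{c,\sigma}\times\{0\}$. The solution differs from $\delta e^{t\CA}U_0$ by $O(\delta^2)$ in $Z$. Letting $\delta\to0$, we get
\begin{equation}\label{linear}
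\|(1+t)^\kappa\pd_te^{t\CA}U_0\|_{L_p(\R_+,\CX_r)}\le C\big(\|U_0\|_q+\|U_0\|_{\CD_{r,p}}\big).
\end{equation}
Fix $0\ne v\in C^\infty_{c,\sigma}$, and set $U_{0,\ell}=(\ell^{-N/q}v(\cdot/\ell),0)$ for $\ell\ge1$. Then $\|U_{0,\ell}\|_q$ is constant, while $\|U_{0,\ell}\|_r$ and $\|U_{0,\ell}\|_{\CD_{r,p}}$ are comparable to $\ell^{-2d_r}$. Since $\|\CA U_{0,\ell}\|_r\le C\ell^{-2}\|U_{0,\ell}\|_r$, and by \eqref{S1}, we have
\[
\|e^{t\CA}U_{0,\ell}-U_{0,\ell}\|_r\le Ct\ell^{-2}\|U_{0,\ell}\|_r,\qquad\|e^{t\CA}U_{0,\ell}\|_r\le C(\ell^2/t)^{d_r}\|U_{0,\ell}\|_r.
\]
Thus, for a large constant $C_1$, the norm $\|e^{t\CA}U_{0,\ell}\|_r$ drops by at least $\|U_{0,\ell}\|_r/2$ on the interval $(\ell^2/C_1,C_1\ell^2)$. By the H\"older inequality, $h_\ell=(1+t)^\kappa\pd_te^{t\CA}U_{0,\ell}$ satisfies
\[
\|h_\ell\|_{L_p((\ell^2/C_1,C_1\ell^2),\CX_r)}\ge C^{-1}\ell^{2(\kappa-\kappa_*)}.
\]
Letting $\ell\to\infty$ in \eqref{linear}, we find that $\kappa\le\kappa_*$.

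Let $\kappa=\kappa_*$. Each $h_\ell$ belongs to $L_p(\R_+,\CX_r)$ by \eqref{linear}, and $h_\ell\to0$ on bounded time intervals as $\ell\to\infty$. Hence, for any $n$, we can choose $\ell_1\ll\dots\ll\ell_n$ such that the $U_{0,\ell_j}$ have disjoint supports and $\|\sum_jh_{\ell_j}\|_{L_p(\R_+,\CX_r)}\ge C^{-1}n^{1/p}$. For the data $\sum_jU_{0,\ell_j}$, the right-hand side of \eqref{linear} is at most $Cn^{1/q}$. Therefore $p\ge q$, and Theorem \ref{thm:weight} is proved.\qed

\end{document}
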